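# Edgeworth expansions of all orders for slow-fast systems with chaotic or stochastic fast dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Edgeworth expansions of every order for the transition probabilities of slow-fast systems with time scale parameter $\varepsilon$. The fast dynamics may be the classical Lorenz flow, a sufficiently rapidly mixing Anosov flow, or an elliptic diffusion. In the last two cases it may depend on the slow variables at leading order. The expansion holds in any dimension and uniformly for $\varepsilon^2\le t\le T$. It holds pointwise for the density observed at a spatial resolution almost as fine as $\varepsilon$, and an example shows that it can fail at resolution $\varepsilon$. For $t=\varepsilon$ it yields the formula derived formally by Wouters and Gottwald, with one coefficient corrected. The proof assumes neither linear response nor a spectral decomposition of the fast generator.

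## 1. Introduction

Reduced models in climate science and molecular dynamics often replace rapidly evolving variables by white noise. A standard setting for this replacement is

$$dx=\frac1\varepsilon f_0(x,y)\,dt+f_1(x,y)\,dt,\tag{1.1}$$

$$dy=\frac1{\varepsilon^2}g_0(x,y)\,dt+\frac1\varepsilon\beta(x,y)\circ dW_t+\frac1\varepsilon g_1(x,y)\,dt,\tag{1.2}$$

with slow variables $x\in\mathbb R^d$ and fast variables $y$. When $f_0$ averages to zero, homogenization shows that $x$ converges to a diffusion as $\varepsilon\to0$. In applications $\varepsilon$ is fixed, and one needs the corrections to this limit.

Wouters and Gottwald [1] proposed to describe them by an Edgeworth expansion. For scalar $x$ and $g_0=g_0(y)$ they computed the density of $(x(t)-x(0))/\sqrt t$ at the intermediate time $t=\varepsilon$, up to $O(\varepsilon^{3/2})$. As they point out, their derivation is formal. It assumes linear response of the invariant measure and compactness of the resolvent of the fast generator. They leave open the case in which $g_0$ depends on $x$.

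We prove such an expansion to all orders, on all time scales from the fast to the diffusive one, and with leading-order feedback. We also determine the sense in which it holds: without further assumptions, the statement about unsmoothed densities is false.

### 1.1 Main result

We call a function *smooth* if it and all its derivatives are bounded. All coefficients are smooth, $y$ lies in a compact space $M$, $x(0)=x_0$, and $y(0)$ has law $\nu$. The *frozen dynamics* is $dy=g_0\,du+\beta\circ dW_u$ with $x$ fixed. We denote its physical measure by $\mu_x$ and, if $\beta=0$, its flow by $\varphi_x^u$. We treat three classes.

**(L) Lorenz.** Here $\beta=g_1=0$, and $g_0(y)$ is the Lorenz vector field with parameters $10,28,8/3$. The set $M$ is the Lorenz attractor, and $\nu=\mu$ is its physical measure.

**(A) Anosov.** Here $\beta=0$, and $M$ is a closed connected manifold with normalized volume $dy$. The fields $g_0(x,\cdot)$ lie in a $C^\infty$-compact set of Anosov vector fields. There is $r_0$ such that, for every $\gamma$ and uniformly in $x$,

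$$\Big|\int B\,(A\circ\varphi_x^u)\,dy-\mu_x(A)\int B\,dy\Big|\le C_\gamma(1+u)^{-\gamma}\|A\|_{C^{r_0}}\|B\|_{C^{r_0}}.\tag{1.3}$$

The law $\nu$ equals $\mu_{x_0}$ or has a smooth density.

**(S) Stochastic.** Here $M$ is a closed connected manifold, the frozen generator is uniformly elliptic, and $\nu$ is arbitrary.

Condition (1.3) holds for any contact Anosov flow $g_0(y)$ [2]. It also holds for compact families in an open dense set of volume-preserving three-dimensional Anosov flows [3]. The feedback $g_1$ is arbitrary in (A) and (S).

Put

$$Z=\frac{x(t)-x_0}{\sqrt t},\qquad\theta=\frac\varepsilon{\sqrt t}.$$

Fix a Schwartz function $\kappa$ with $\int\kappa=1$, and let $\kappa_\eta=\eta^{-d}\kappa(\cdot/\eta)$. The transition density at resolution $\eta$ is

$$\pi_\varepsilon^\eta(z,t)=\mathbb E\,\kappa_\eta(z-Z).$$

Let $\sigma\sigma^T$ be the Green–Kubo matrix (2.2), and let $\mathbf n$ be the centred Gaussian density with covariance $\sigma\sigma^T(x_0)$.

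**Theorem.** *Let the system belong to (L), (A) or (S). Assume that $\int f_0(x,y)\,\mu_x(dy)=0$ for all $x$ and that $\sigma\sigma^T$ is uniformly positive definite. Then there are $\varepsilon_0>0$ and functions $q_k(z,\lambda)$, $k\ge0$, with the following properties.*

*(i) Each $q_k$ is a $C^\infty$ function of $\lambda\ge0$ with values in the Schwartz space. Each of its Taylor coefficients at $\lambda=0$ is a polynomial times $\mathbf n$. The function $q_0(\cdot,\sqrt t)$ is the density of $Z$ for the homogenized diffusion.*

*(ii) For all $N,p,T$ and $\delta\in(0,1)$ there is $C$ such that*

$$\sup_z\,(1+|z|)^p\Big|\pi^\eta_\varepsilon(z,t)-\sum_{k<N}\theta^k\big(\kappa_\eta*q_k(\cdot,\sqrt t)\big)(z)\Big|\le C\theta^N\tag{1.4}$$

*whenever $\varepsilon\le\varepsilon_0$, $\varepsilon^2\le t\le T$ and $\theta^{1-\delta}\le\eta\le1$.*

In the original variable $x$, the finest resolution allowed is $\varepsilon\theta^{-\delta}$. Section 5 shows that one cannot take $\delta=0$.

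Call $\kappa$ *flat* if $\hat\kappa=1$ near the origin. Then $\kappa_\eta*q_k-q_k$ is smaller than any power of $\eta$. At $t=\varepsilon$ we have $\theta=\lambda=\sqrt\varepsilon$, so Taylor expansion in $\lambda$ gives the following.

**Corollary.** *For flat $\kappa$ and $\eta=\varepsilon^{(1-\delta)/2}$ there are polynomials $Q_k$ such that, for every $N$ and uniformly in $z$,*

$$\pi^\eta_\varepsilon(z,\varepsilon)=\mathbf n(z)\Big(1+\sum_{k=1}^{N-1}\varepsilon^{k/2}Q_k(z)\Big)+O(\varepsilon^{N/2}).$$

*If $d=1$ and $\nu=\mu_{x_0}$, then*

$$Q_1=\frac{c_1}{\sigma}H_1+\frac{c_3}{6\sigma^3}H_3,\qquad Q_2=\frac{c_2+c_1^2}{2\sigma^2}H_2+\frac{c_4+4c_1c_3}{24\sigma^4}H_4+\frac{c_3^2}{72\sigma^6}H_6.\tag{1.5}$$

*Here $H_j$ is the probabilists' Hermite polynomial evaluated at $z/\sigma$, and $c_1,\dots,c_4$ are given in (4.9).*

The Theorem also gives statements without smoothing. Integrating (1.4) against polynomials, with $\kappa$ flat, expands every moment and cumulant of $Z$ to all orders. Taking $\kappa\ge0$ with compact support and $N=1$ shows that $\mathbb P(Z\in B)=\int_Bq_0+O(\theta^{1-\delta})$, uniformly over boxes $B$.

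### 1.2 Plan of the paper

Section 2 recalls homogenization, and Section 3 discusses earlier work on corrections to the central limit theorem. Section 4 constructs the expansion and gives its first coefficients. Section 5 presents the example, and Section 6 concludes. The proofs for Section 4 and for the Theorem are in the Appendix.

## 2. Homogenization

In the fast time $\tau=t/\varepsilon^2$, write $\zeta_\tau=(x_\tau,y_\tau)$ for the solution. Its generator is $\mathcal L_0+\varepsilon V$, where $\mathcal L_0$ is the frozen generator and

$$V=\mathcal L_1+\varepsilon\mathcal L_2,\qquad\mathcal L_1=f_0\cdot\partial_x+g_1\cdot\partial_y,\qquad\mathcal L_2=f_1\cdot\partial_x.$$

Define

$$P_u=e^{u\mathcal L_0},\qquad\Pi A(x)=\langle A\rangle=\int A(x,y)\,\mu_x(dy),\qquad R_u=P_u-\Pi.$$

These operators commute with multiplication by functions of $x$. We abbreviate

$$G=\int_0^\infty R_u\,du,\qquad G_2=\int_0^\infty uR_u\,du.\tag{2.1}$$

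Inside an average, each operator acts on everything to its right, and the time integrals are taken last. They converge by Proposition 1 below. The homogenized diffusion has drift and diffusion matrix

$$F=\langle f_1+\mathcal L_1Gf_0\rangle,\qquad\sigma\sigma^T=\langle f_0\otimes Gf_0\rangle+\langle f_0\otimes Gf_0\rangle^T.\tag{2.2}$$

For stochastic fast dynamics, convergence and rates are known with full coupling [4–6]. For chaotic fast dynamics, diffusion limits were established in [7–10], and [10] covers the Lorenz flow with general $f_0(x,y)$. Rates for systems driven by chaotic maps appear in [11,12]. These results on deterministic systems do not identify correction terms.

## 3. Edgeworth expansions and corrections to the central limit theorem

For sums of $n$ independent or weakly dependent variables, the Edgeworth series is an expansion in $n^{-1/2}$. It holds for densities only under assumptions that exclude lattice behaviour [13,14]. Spectral methods give such expansions for Birkhoff sums of chaotic maps [15,16], including partially hyperbolic ones [17]. In our setting $n=t/\varepsilon^2$, so $\theta=n^{-1/2}$. However, $x(t)$ is not a Birkhoff sum over the fast dynamics once $f_0$ or the fast equation depends on $x$.

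De Simoi and Liverani [18] proved a local limit theorem for fully coupled expanding circle maps in the averaging regime. For fast diffusions, Khasminskii and Yin [19] expanded the backward equation with fixed smooth data. The expansion of $q_0$ in $\lambda$ is the familiar short-time expansion of a diffusion [20]. To our knowledge, no Edgeworth expansion for (1.1)–(1.2) with general $f_0(x,y)$ has been proved in classes (L) or (A).

Our starting point is the Duhamel–Dyson series, as in [1]. We organize it by the projection method of Zwanzig, van Kampen and Terwiel [21–23]. The main task is to bound the remainder after finitely many steps. For this we use ideas from Dolgopyat's standard pairs [7], the norms of Gouëzel and Liverani [24], and Sinai's cohomological reduction [25].

## 4. Edgeworth expansions for continuous-time multi-scale systems

A *word* of length $k\ge1$ is a family of functions

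$$w_u=Y_kR_{u_k}\cdots Y_1R_{u_1}A,\qquad u\in[0,\infty)^k,\quad|u|=u_1+\dots+u_k.\tag{4.1}$$

Here $A$ is smooth and the $Y_i$ are differential operators with smooth coefficients. In class (L) they contain only $x$-derivatives. The dynamics enters the proof through one estimate.

**Proposition 1.** *In each class, $\Pi$ preserves smoothness. There is $\varepsilon_0>0$ such that for every word and all $\gamma,r$ there are $C,q$ with*

$$\|\Pi w_u\|_{C^r}\le C(1+|u|)^{-\gamma},\tag{4.2}$$

$$\big|\mathbb E[w_u(\zeta_\tau)\psi(x_\tau)]\big|\le C(1+|u|)^{-\gamma}\sum_{j\le q}\varepsilon^j\|\psi\|_{C^j}\tag{4.3}$$

*for all $\tau\ge0$, $\varepsilon\le\varepsilon_0$ and smooth $\psi$.*

In the deterministic classes $w_u$ is not small pointwise. The content of (4.3) is that it is small on average along the *coupled* motion.

Let $m(\tau)\psi=\mathbb E\psi(x_\tau)$. We write $O_N(\psi)$ for a quantity bounded by $C\sum_{j=N}^{N'}\varepsilon^j\|\psi\|_{C^j}$, with $C,N'$ independent of $\tau,\varepsilon,\psi$. *Rapidly decaying* means decaying faster than any power.

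**Proposition 2.** *For every $N\ge2$,*

$$m'(\tau)\psi=\sum_{j=1}^{N-1}\varepsilon^j\big(m(\tau)K_j\psi+b_j(\tau)\psi\big)+O_N(\psi).\tag{4.4}$$

*Here $K_j$ is a differential operator of order at most $j$ with smooth coefficients. The distribution $b_j(\tau)$ is supported at $x_0$, has order at most $j$, and has rapidly decaying coefficients. Neither depends on $\varepsilon$ or $N$. Moreover $K_1=0$ and*

$$\begin{aligned}K_2&=\Pi(\mathcal L_2+\mathcal L_1G\mathcal L_1),\\K_3&=\Pi(\mathcal L_1G\mathcal L_2+\mathcal L_2G\mathcal L_1+\mathcal L_1G\mathcal L_1G\mathcal L_1),\\K_4&=\Pi\mathcal L_1G\mathcal L_1G\mathcal L_1G\mathcal L_1-K_2\Pi\mathcal L_1G_2\mathcal L_1+(\text{order}\le3).\end{aligned}\tag{4.5}$$

*If $\nu=\mu_{x_0}$, then $b_1=0$ and $\int_0^\infty b_2\,d\tau=-\delta_{x_0}\Pi\mathcal L_1G_2\mathcal L_1$.*

The operator $K_2$ is the homogenized generator. Note that each power of $\varepsilon$ in (4.4) costs at most one derivative. This is what allows the fine resolution in the Theorem.

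To define $q_k$, substitute $x=x_0+\lambda z$. If $K_j=\sum_\alpha k_{j,\alpha}(x)\partial_x^\alpha$, put

$$K_j^\lambda=\sum_\alpha\lambda^{j-|\alpha|}k_{j,\alpha}(x_0+\lambda z)\,\partial_z^\alpha,$$

and define $b_j^\lambda$ in the same way. Let $\mathcal K=\sum_{j\ge0}\theta^jK_{j+2}^\lambda$. The identity of formal series

$$\sum_{k\ge0}\theta^kD_k^\lambda=\delta_0+\sum_{j\ge1}\theta^j\int_0^\infty b_j^\lambda(\tau)\,e^{-\theta^2\tau\mathcal K}\,d\tau\tag{4.6}$$

defines distributions $D_k^\lambda$ of order at most $k$, supported at $0$ and polynomial in $\lambda$. We set $q_k(\cdot,\lambda)=v_k(1)$, where

$$\partial_sv_k=\sum_{j=0}^k(K_{j+2}^\lambda)^*v_{k-j},\qquad v_k(0)=D_k^\lambda.\tag{4.7}$$

For $d=1$ and $\nu=\mu_{x_0}$, introduce the functions of $x$

$$\begin{aligned}&a=\tfrac12\sigma^2=\langle f_0Gf_0\rangle,\qquad a_1=\langle f_0G_2f_0\rangle,\\&a_2=\langle f_0Gf_1+f_1Gf_0+f_0G\mathcal L_1Gf_0+\mathcal L_1Gf_0Gf_0\rangle,\\&a_3=\langle f_0Gf_0Gf_0\rangle,\qquad a_4=\langle f_0Gf_0Gf_0Gf_0\rangle-aa_1.\end{aligned}\tag{4.8}$$

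The coefficients in (1.5), evaluated at $x_0$, are

$$\begin{aligned}c_1&=F,\\c_2&=2aF'+a'F+aa''+2a_2-2a_1,\\c_3&=6aa'+6a_3,\\c_4&=24a(a')^2+16a^2a''+24aa_3'+36a'a_3+24a_4.\end{aligned}\tag{4.9}$$

These formulae remain valid when $g_0$ depends on $x$. In that case $\mathcal L_1$ also differentiates the semigroup inside $G$.

For $g_0=g_0(y)$ they agree with [1], with one exception. The coefficient $c^{(2)}_{0,1}$ of [1] contains an extra term $F^2$. That term belongs to the second moment and not to the cumulant, so it is counted twice in the coefficient of $H_2$ there. As a check, take $f_0=f_0(y)$, $g_1=0$ and $f_1\equiv F$ constant. Then $F$ only translates $Z$ and cannot change its variance.

**Remark.** In [1], $\nu$ is the invariant measure of the full system conditioned on $x=x_0$. This choice is allowed in class (S), where our constants are uniform in $\nu$. If that measure differs from $\mu_{x_0}$ by $O(\varepsilon)$ in a dual $C^r$ norm, then the $b_j$ change by $O(\varepsilon)$ and the expansion by $O(\theta\varepsilon)$. Thus (1.5) is unaffected. In the deterministic classes we prescribe $\nu$ instead.

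The Lorenz example of [1] has a linear drift $f_1$. Since $x$ moves a bounded distance in time $\varepsilon$, this drift can be cut off, and the Corollary applies provided $\sigma>0$.

## 5. An example: the resolution cannot be improved

**Proposition 3.** *There is a system of class (A) satisfying the hypotheses of the Theorem with the following property at $t=\varepsilon$. The law of $Z$ does not converge to $\mathbf n$ in total variation. For Gaussian $\kappa$ and any fixed $c>0$, the density $\pi_\varepsilon^{c\theta}$ converges to $\mathbf n$ neither in $L^1$ nor almost everywhere.*

*Proof.* Let $g_0$ generate the geodesic flow of a closed oriented hyperbolic surface, and let $\nu=\mu$ be the Liouville measure. Choose a collar around a non-separating simple closed geodesic, covering less than a quarter of the area. Let $\vartheta$ be a smooth map from the surface to $\mathbb R/\mathbb Z$ that vanishes outside the collar and winds once across it. Then $|\langle e^{2\pi i\vartheta}\rangle|\ge1/2$.

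Take $d=1$, $f_0=\mathcal L_0\vartheta$ and $f_1=g_1=0$. The function $f_0$ is odd in the velocity, so it has mean zero. For this flow, $\sigma$ can vanish only if $f_0$ integrates to zero over every closed orbit [26,27]. The integral over a closed geodesic is its intersection number with the core of the collar, and this is not always zero. Hence $\sigma>0$.

With $\tau=\theta^{-2}$ we have $Z/\theta=\vartheta(y_\tau)-\vartheta(y_0)$ modulo $1$. By mixing,

$$\mathbb E\,e^{2\pi iZ/\theta}\longrightarrow|\langle e^{2\pi i\vartheta}\rangle|^2\ge\tfrac14.$$

Gaussian smoothing at scale $c\theta$ multiplies this Fourier coefficient by a fixed positive number. The corresponding coefficient of $\mathbf n$ tends to zero. This excludes convergence in total variation and in $L^1$. Scheffé's lemma then excludes convergence almost everywhere. ∎

This is the classical lattice obstruction; compare the circle-valued coboundaries in [17]. It shows that smooth coefficients and exponential mixing do not suffice for an unsmoothed density expansion, even at leading order.

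## 6. Summary and outlook

We have proved Edgeworth expansions of all orders, uniformly from the fast to the diffusive time scale and at an essentially optimal resolution. They cover the Lorenz flow, as well as fully coupled Anosov flows and diffusions.

Three extensions are not treated here. Finer resolutions would require a non-lattice condition and estimates at high frequencies. Feedback on the Lorenz flow, or a non-compact fast space, would require Proposition 1 in those settings. Finally, we do not know whether the conditioned invariant measure is an admissible initial law in the deterministic classes.

## Appendix A. Derivation of the expansion

**Outline of the derivation.** Section A.1 derives Proposition 2 from Proposition 1. Section A.2 proves the Theorem, and Section A.3 computes (4.9). Sections A.4–A.6 prove Proposition 1 in the three classes. The constants $C,c>0$ may change from line to line.

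### A.1 A closed equation for the slow variables

Apply Dynkin's formula to $s\mapsto(R_{\tau-s}B)(\zeta_s)$. Since $\mathcal L_0\Pi=0$ and $R_0=1-\Pi$,

$$\mathbb EB(\zeta_\tau)=m(\tau)\Pi B+\mathbb E(R_\tau B)(\zeta_0)+\varepsilon\int_0^\tau\mathbb E(VR_uB)(\zeta_{\tau-u})\,du.$$

Start from $m'(\tau)\psi=\varepsilon\,\mathbb E(V\psi)(\zeta_\tau)$ and use this identity $N-1$ times. With $W_k(u)=VR_{u_k}\cdots VR_{u_1}V$ we obtain

$$\begin{aligned}m'(\tau)\psi={}&\sum_{k=0}^{N-2}\varepsilon^{k+1}\int_{|u|\le\tau}\Big[m(\tau-|u|)\Pi W_k(u)\psi+\mathbb E\big(R_{\tau-|u|}W_k(u)\psi\big)(\zeta_0)\Big]du\\&+\varepsilon^N\int_{|u|\le\tau}\mathbb E\big(W_{N-1}(u)\psi\big)(\zeta_{\tau-|u|})\,du.\end{aligned}\tag{A.1}$$

There is no integral for $k=0$.

By the Leibniz rule, $W_k(u)\psi$ is a polynomial in $\varepsilon$. For $k\ge1$ its coefficients are finite sums of terms $w_u\partial^\alpha\psi$, where $w_u$ is a word of length $k$ and $|\alpha|\le k+1$. Hence the last integral in (A.1) contributes $O_N(\psi)$, by (4.3). The terms at $\zeta_0$ involve words of total time $\tau$. They decay rapidly, by (4.3) at time zero.

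Call an expression a *term of order $j$* if it has the form

$$\varepsilon^j\Big(m(\tau)K\psi+b(\tau)\psi+\int_0^\tau m(\tau-v)k(v)\psi\,dv\Big).$$

Here $K$ and $b$ are as in Proposition 2. The kernel $k(v)$ is a differential operator of order at most $j$, whose coefficients decay rapidly in every $C^r$ norm. Terms of order $j\ge N$ are $O_N(\psi)$. By (4.2), equation (A.1) expresses $m'$ as a sum of terms of orders $1,\dots,N-1$, plus $O_N(\psi)$.

Put $\bar k(v)=\int_v^\infty k$. Integration by parts gives

$$\int_0^\tau m(\tau-v)k(v)\psi\,dv=m(\tau)\bar k(0)\psi-\delta_{x_0}\bar k(\tau)\psi-\int_0^\tau m'(\tau-v)\bar k(v)\psi\,dv.\tag{A.2}$$

Insert (A.1), with test function $\bar k(v)\psi$, into the last integral. Orders add under composition, and convolution preserves rapid decay. So a memory integral of order $j$ is replaced by a memoryless term of order $j$, by terms of higher order, and by $O_N(\psi)$. After finitely many steps we reach (4.4). The terms of a given order do not depend on $N$.

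Centering gives $K_1=0$. The kernel of order two is $k(v)=\Pi\mathcal L_1R_v\mathcal L_1$, and $\int_0^\infty\bar k=\Pi\mathcal L_1G_2\mathcal L_1$. Since $K_1=0$, the last integral in (A.2) first affects $K_4$, where it contributes $-K_2\int_0^\infty\bar k$. This gives (4.5).

If $\nu=\mu_{x_0}$, all terms at $\zeta_0$ in (A.1) vanish because $\Pi R_s=0$. Then $b_1=0$ and $b_2=-\delta_{x_0}\bar k$. This proves Proposition 2. ∎

### A.2 Proof of the Theorem

For $\lambda\le\sqrt T$, the coefficients of $K_j^\lambda$ are uniformly bounded in every $C^r$, and $K_2^\lambda$ is uniformly elliptic. We use the standard energy estimate for $\partial_su=K_2^\lambda u+g$ on $0\le s\le1$:

$$\sup_s\|u\|_{H^r}+\|u\|_{L^2H^{r+1}}\le C\big(\|u(0)\|_{H^r}+\|g\|_{L^2H^{r-1}}\big),\qquad r\in\mathbb Z.\tag{A.3}$$

It also holds for the adjoint. It implies that $u$ lies in every $H^r$ for $s>0$ whenever $g$ does.

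*Part (i).* By (4.7), $z^\alpha\partial_\lambda^lv_k$ solves a parabolic equation with operator $(K_2^\lambda)^*$ and initial value in some $H^{-r}$. The source consists of smooth-coefficient differential operators applied to functions of the same kind, whose index $(k,l,|\alpha|)$ is lexicographically smaller.

By induction and (A.3), each of these functions is bounded in some $H^{-r}$ on $[0,1]$ and lies in every $H^r$ for $s>0$. The bounds are locally uniform in $\lambda$. As usual, the differentiations and multiplications are justified by difference quotients and truncated weights. Thus $q_k$ is $C^\infty$ in $\lambda$ with Schwartz values.

At $\lambda=0$ the operator is $\frac12\sigma\sigma^T(x_0):\partial_z^2$, and the sources have polynomial coefficients. Inductively, the Fourier transform of $\partial_\lambda^lv_k|_{\lambda=0}$ is a polynomial in $(s,\xi)$ times $\exp(-\frac s2\xi^T\sigma\sigma^T(x_0)\xi)$. Finally, $v_0$ solves the rescaled Fokker–Planck equation of the homogenized diffusion.

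*Part (ii).* Put $\lambda=\sqrt t$ and $Z_s=(x(st)-x_0)/\lambda$. Fix a large integer $J\ge N$. Since $\varepsilon=\theta\lambda$, rescaling (4.4) gives

$$\begin{aligned}\frac d{ds}\mathbb E\phi(Z_s)={}&\sum_{j<J}\theta^j\,\mathbb E(K_{j+2}^\lambda\phi)(Z_s)+\sum_{j=1}^{J+1}\theta^{j-2}b_j^\lambda(s/\theta^2)\phi\\&+O\Big(\theta^{-2}\sum_{j=J+2}^{J'}\theta^j\|\phi\|_{C^j}\Big).\end{aligned}\tag{A.4}$$

Take $\phi=\kappa_\eta(z-\cdot)$, so that $\|\phi\|_{H^r}\le C\eta^{-r-d/2}$ for $r\ge0$. Solve

$$\partial_su_k=\sum_{j=0}^kK^\lambda_{j+2}u_{k-j},\qquad u_0(0)=\phi,\quad u_k(0)=0\ \ (k\ge1).$$

Induction in (A.3) bounds $u_k$ in $L^\infty H^{r-k}\cap L^2H^{r+1-k}$ by $C\|\phi\|_{H^r}$. Indeed, the source in the equation for $u_k$ then lies in $L^2H^{r-1-k}$. Write $\varrho=\theta/\eta\le\theta^\delta$. The equations and Sobolev embedding yield

$$\theta^{k+2l+r}\|\partial_s^lu_k\|_{C^r}\le C\varrho^{\,k+2l+r}\eta^{-2d}.\tag{A.5}$$

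Let $U=\sum_{k<J}\theta^ku_k$. By (A.5),

$$\partial_sU-\sum_{j<J}\theta^jK^\lambda_{j+2}U=O(\varrho^J\theta^{-2-2d}).$$

Apply (A.4) to the time-dependent test function $U(1-s)$ and integrate over $[0,1]$. This gives

$$\mathbb E\phi(Z)=U(1)(0)+\sum_{j=1}^{J+1}\theta^j\int_0^{\theta^{-2}}b_j^\lambda(\tau)\,U(1-\theta^2\tau)\,d\tau+O(\varrho^J\theta^{-2-2d}).$$

Expand $U(1-\theta^2\tau)$ about $s=1$ to order $J$, and extend the integrals of the Taylor polynomial to infinity. Replace time derivatives using the equations for $u_k$, and discard all terms of degree at least $J$ in $\theta$. By (A.5) and the rapid decay of $b_j$, each step costs $O(\varrho^J\theta^{-2d})$. By (4.6), what remains is

$$\sum_{k<J}\theta^k\sum_{i=0}^kD_i^\lambda u_{k-i}(1).$$

The sum of pairings $\sum_{i\le k}\int v_i(s)\,u_{k-i}(1-s)$ is independent of $s$. Hence the inner sum above equals $\int\phi\,q_k$. We have shown, uniformly in $z$, that

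$$\Big|\pi_\varepsilon^\eta(z,t)-\sum_{k<J}\theta^k\,\kappa_\eta*q_k(z)\Big|\le C\theta^{\delta J-2-2d}.\tag{A.6}$$

It remains to insert the weight. Since $f_0$ and $f_1$ are bounded, $|Z|\le C_1/\theta$. For $|z|\le2C_1/\theta$ the weight costs at most $C\theta^{-p}$, so we choose $J$ with $\delta J\ge N+p+2+2d$. For $|z|>2C_1/\theta$, both $\pi^\eta_\varepsilon$ and $\kappa_\eta*q_k$ are $O((1+|z|)^{-p-N})$. Finally, by (i), the terms with $N\le k<J$ are $O(\theta^N)$ in the weighted norm. This proves (1.4). ∎

### A.3 Calculation of the cumulants

Let $d=1$ and $\nu=\mu_{x_0}$. We compute with Taylor series in $(\theta,\lambda)$, and write $O_3$ for terms of total degree at least three. By (4.7), the transform $\sum_k\theta^k\int e^{\xi z}q_k\,dz$, with $\xi$ imaginary, is obtained by applying $\sum_k\theta^kD_k^\lambda$ to $e^{\mathcal K}e^{\xi z}$.

By (4.5) and (4.8), the symbol $h=e^{-\xi z}\mathcal Ke^{\xi z}$ is

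$$h=a\xi^2+\lambda F\xi+\theta a_3\xi^3+\theta\lambda a_2\xi^2+\theta^2a_4\xi^4+O_3,$$

with coefficients evaluated at $x_0+\lambda z$. Write $e^{s\mathcal K}e^{\xi z}=e^{\xi z+S}$. Each $z$-derivative of $S$ carries a factor $\lambda$, so

$$\partial_sS=h+h_\xi S_z+\tfrac12h_{\xi\xi}(S_{zz}+S_z^2)+O_3,\qquad S|_{s=0}=0.$$

Solving degree by degree gives, at $s=1$,

$$S=h+\tfrac12h_\xi h_z+\tfrac12\lambda^2aa''\xi^2+\lambda^2\big(a(a')^2+\tfrac23a^2a''\big)\xi^4+O_3,$$

where

$$\tfrac12h_\xi h_z=\lambda aa'\xi^3+\lambda^2\big(aF'+\tfrac12a'F\big)\xi^2+\theta\lambda\big(aa_3'+\tfrac32a'a_3\big)\xi^4+O_3.$$

By Proposition 2, applying $\sum_k\theta^kD_k^\lambda$ evaluates at $z=0$ and adds $-\theta^2a_1\xi^2+O_3$ to the exponent. For $\theta=\lambda=\sqrt\varepsilon$ the exponent is therefore

$$\tfrac12\sigma^2\xi^2+\sqrt\varepsilon\,\big(c_1\xi+\tfrac16c_3\xi^3\big)+\varepsilon\big(\tfrac12c_2\xi^2+\tfrac1{24}c_4\xi^4\big)+O(\varepsilon^{3/2}),$$

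with the $c_j$ of (4.9). Exponentiating and inverting the transform gives (1.5). ∎

### A.4 Proposition 1 for elliptic diffusions

Doeblin's condition and parabolic regularity give $\|R_uA\|_{C^r(M)}\le Ce^{-cu}\|A\|_{C^r(M)}$ at each fixed $x$, uniformly in $x$.

The operator $\mathcal L_0'=[\partial_x,\mathcal L_0]$ acts only in $y$ and annihilates functions of $x$. Thus $[\partial_x,P_u]=\int_0^uP_{u-v}\mathcal L_0'R_v\,dv$. Letting $u\to\infty$ and subtracting, we find

$$[\partial_x,\Pi]=\int_0^\infty\Pi\mathcal L_0'R_v\,dv,\qquad[\partial_x,R_u]=\int_0^uR_{u-v}\mathcal L_0'R_v\,dv-\int_u^\infty\Pi\mathcal L_0'R_v\,dv.$$

By induction on the number of $x$-derivatives, $\Pi$ preserves smoothness and $\|R_uA\|_{C^r}\le Ce^{-cu}\|A\|_{C^{r'}}$ on $\mathbb R^d\times M$, for some $r'=r'(r)$. So every word is exponentially small in every $C^r$ norm. This gives (4.2), and (4.3) with $q=0$. ∎

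### A.5 Proposition 1 for Anosov flows

We introduce seminorms in which $P_u$ grows at most polynomially. Interpolation with (1.3) then turns this growth into rapid decay of $R_u$.

Let $\Phi^u$ and $\Phi_\varepsilon^u$ be the frozen and coupled flows on $\mathcal M=\mathbb R^d\times M$, in fast time. The frozen flow has a uniformly continuous invariant splitting $E^u\oplus E^{cs}$. The bundle $E^u$ is the unstable bundle of the fast flows. The bundle $E^{cs}$ is spanned by their stable and flow directions and by the vectors

$$\Big(\xi,\ -\int_0^\infty d\varphi_x^{-s}\,\big[(\xi\cdot\partial_xg_0)(x,\varphi_x^sy)\big]^u\,ds\Big),\qquad\xi\in\mathbb R^d,$$

where $[\cdot]^u$ is the unstable component. Variation of constants shows that vectors in $E^{cs}$ grow at most linearly.

A *leaf* is an immersed submanifold $W\subset\mathcal M$ of dimension $\dim E^u$, of any size. A family of leaves is *bounded* if its tangent spaces are uniformly transverse to $E^{cs}$, and its second fundamental forms and each of their covariant derivatives are uniformly bounded.

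**Lemma 1.** *Let $W$ range over a bounded family and put $W_u=\Phi^uW$. For $0\le v\le u$:*

*(a) The leaves $W_u$ form a bounded family.*

*(b) Every derivative of positive order of $h=\Phi^{-v}:W_u\to W_{u-v}$ is $O(e^{-cv})$. Every derivative of positive order of $\log\operatorname{Jac}h$ is bounded.*

*(c) The map between the normal bundles of $W_{u-v}$ and $W_u$ induced by $d\Phi^v$, and each of its derivatives along $W_u$, is bounded by a polynomial in $v$.*

*Statements (a) and (b) also hold for $\Phi_\varepsilon$, uniformly in small $\varepsilon$.*

*Proof.* The splitting shows that transversality persists and that tangent vectors expand exponentially. It also shows that the normal map grows at most linearly. For $\Phi_\varepsilon$, the cone criterion gives a nearby dominated splitting. In either case there is a time $n$ for which the tangential and normal maps $U,S$ satisfy $\|U^{-1}\|\le\frac12$ and $\|S\|\|U^{-1}\|\le\frac12$.

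In normal coordinates along an orbit, write $W_u$ as the graph of a function $\Gamma_u$ over its tangent plane. Differentiating the graph transform $r\ge2$ times at the origin gives

$$D^r\Gamma_{u+n}=S\,D^r\Gamma_u\,(U^{-1})^{\otimes r}+\text{terms controlled by lower derivatives}.$$

Induction on $r$ proves (a).

By (a), the maps $\Phi^{-n}$ between leaves are uniformly smooth, and they contract by a factor $\frac12$. The chain rule and induction show that every derivative of a composition of $k$ of them is $O(2^{-k})$. The logarithm of the Jacobian is a sum of uniformly smooth functions composed with these maps. This proves (b).

The map in (c) is a product of $O(1+v)$ uniformly smooth factors composed with the same maps. In each term of an $r$-th derivative, at most $r$ factors are differentiated. Each remaining block of consecutive factors has norm $O(1+v)$. This proves (c). ∎

A *current of order $j$* on $W$ is a functional

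$$\ell(A)=\int_WT\cdot\nabla^jA,$$

where $T$ is a smooth compactly supported section of $(T\mathcal M)^{\otimes j}$ over $W$. Let $\|T\|_r$ be the sum of the $L^1(W)$ norms of its derivatives along $W$ up to order $r$. Given a bounded family, define

$$[A]_{p,q}=\sup\{|\ell(A)|:\ \ell\text{ has order }j\le p,\ \|T\|_{q+j}\le1\}.$$

In the inequalities below, the bounded family on the right may be larger than the one on the left. It never depends on $A$ or $u$. From the definition,

$$[A]_{p,q}\le C\|A\|_{C^p},\qquad[YA]_{p,q+k}\le C[A]_{p+k,q}\tag{A.7}$$

for a differential operator $Y$ of order $k$ with smooth coefficients.

**Lemma 2.** *For all $p,q$ there is $n_0$ such that $[P_uA]_{p,q}\le C(1+u)^{n_0}[A]_{p,q}$.*

*Proof.* Let $\ell$ have order $p$, with $\|T\|_{q+p}\le1$. Let $\ell_u$ be the current on $W_u$ with tensor

$$T_u=\operatorname{Jac}h\cdot\big((d\Phi^u)^{\otimes p}\,T\circ h\big)^\perp,\qquad h=\Phi^{-u}|_{W_u},$$

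where $\perp$ projects every index onto the normal bundle. Lemma 1 and a change of variables bound $\|T_u\|_{q+p}$ by a polynomial in $u$. For $p=0$ the bound is a constant and $\ell(P_uA)=\ell_u(A)$, which proves this case.

Let $p\ge1$. The tensor $\nabla^pA$ is symmetric up to terms of lower order. So a tangential index can be moved to the outermost derivative and integrated by parts, at the cost of one derivative of $T$. Hence $\ell-\ell_0$ is a sum of currents of order below $p$.

The chain rule and the same argument show that, for $0\le s\le1$, the difference $\ell_u\circ P_s-\ell_{u+s}$ is such a sum on $W_{u+s}$. Its tensors have $\|\cdot\|_{q+p-1}$ norm at most $C\|T_u\|_{q+p}$. Telescope over unit time steps, and apply the induction hypothesis to the $O(1+u)$ currents of lower order. ∎

**Lemma 3.** *For all $p,q,\gamma$,*

$$\|\Pi A\|_{C^p}\le C[A]_{p+1,q},\qquad[R_uA]_{p,q+1}\le C(1+u)^{-\gamma}[A]_{p+1,q}.$$

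*Proof.* Choose finitely many smooth vector fields $X_i$ that span $T\mathcal M$ uniformly. Let $\Psi_s$ be the time-one map of $\sum s_iX_i$. For small $\delta$, define

$$\mathcal JA=\int A\circ\Psi_{\delta s}\,\chi(s)\,ds,$$

where $\chi$ is a smooth, compactly supported probability density. The images of a bounded family under $\Psi_s$, for small $s$, form a bounded family. Therefore

$$[\mathcal JA]_{p,q}\le C[A]_{p,q},\qquad[A-\mathcal JA]_{p,q+1}\le C\delta[A]_{p+1,q}.$$

The operator $\mathcal J$ has a smooth kernel supported near the diagonal, whose derivatives are bounded by powers of $\delta^{-1}$. Small balls in $\mathcal M$ are smoothly foliated by leaves of a bounded family. Hence, for some $n_1=n_1(r,q)$,

$$\|\mathcal JA\|_{C^r}\le C\delta^{-n_1}[A]_{0,q},\qquad\|\mathcal JA\|_{C^r}\le C\delta^{-n_1}\sup_x\sup_{\|B\|_{C^{r_0}}\le1}\Big|\int A(x,y)B(y)\,dy\Big|.$$

For $0\le s\le1$ put $\Delta=P_{u+s}-P_u$, and decompose

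$$\Delta=(1-\mathcal J)\Delta+\mathcal J\Delta(1-\mathcal J)+\mathcal J\Delta\mathcal J.$$

Use Lemma 2 on the first two terms and (1.3) on the third. There are $n_0,n_1$ such that, for every $\gamma'$,

$$[\Delta A]_{p,q+1}\le C\big(\delta(1+u)^{n_0}+\delta^{-2n_1}(1+u)^{-\gamma'}\big)[A]_{p+1,q}.$$

Take $\delta$ to be a small multiple of $(1+u)^{-n_0-\gamma-2}$, and then take $\gamma'$ large. This gives

$$[\Delta A]_{p,q+1}\le C(1+u)^{-\gamma-2}[A]_{p+1,q}.\tag{A.8}$$

Each fibre $\{x\}\times M$ is also locally foliated by leaves of a bounded family, so $\|\int B(\cdot,y)\,dy\|_{C^p}\le C[B]_{p,q+1}$. By (A.8), the functions $\int P_uA\,dy$ converge in $C^p$. By (1.3) their limit is $\Pi A$. This proves the first estimate.

For fixed smooth $A$, we now know that $[R_uA]_{p+1,q}$ grows at most polynomially. The decomposition $R_uA=(1-\mathcal J)R_uA+\mathcal JR_uA$ and (1.3) then show that $[R_uA]_{p,q+1}\to0$. Summing (A.8) over unit steps proves the second estimate. ∎

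By (A.7) and Lemma 3, for each word there is $q$ such that

$$[w_u]_{p,q}\le C\prod_i(1+u_i)^{-\gamma}\le C(1+|u|)^{-\gamma}\qquad\text{for all }p,\gamma.\tag{A.9}$$

The bound on $\Pi$ in Lemma 3 now gives (4.2).

For (4.3), suppose first that $\nu$ has a smooth density. Then $\delta_{x_0}\times\nu$ is an average of densities $\rho$ on leaves of a bounded family in $\{x_0\}\times M$, with every $\|\rho\|_r$ bounded. By Lemma 1 the same holds, uniformly, for its images under the frozen flow. We prove (4.3) for all these initial laws. The case $\nu=\mu_{x_0}$ then follows by weak convergence.

By Lemma 1 for $\Phi_\varepsilon$, the law of $\zeta_\tau$ is an average of such densities on the leaves $\Phi_\varepsilon^\tau W$. These leaves form a single bounded family for all $\tau$ and all small $\varepsilon$. On each of them,

$$x=x_0+\varepsilon\int_0^\tau(f_0+\varepsilon f_1)\circ\Phi_\varepsilon^{-v}\,dv.$$

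By Lemma 1(b), all derivatives of $x$ along the leaf are $O(\varepsilon)$. Thus $\|\rho\psi\|_q\le C\sum_{j\le q}\varepsilon^j\|\psi\|_{C^j}$. Since $|\int\rho\psi w_u|\le\|\rho\psi\|_q[w_u]_{0,q}$, the bound (A.9) gives (4.3). ∎

### A.6 Proposition 1 for the Lorenz flow

We use the following facts from Tucker [28], Araújo, Melbourne and Varandas [29, §2], and Araújo and Melbourne [30, §§2, 4].

1. There are a full-branch interval map $\mathcal T:I\to I$, with countably many inverse branches $h$, and a roof function $r$ with $r_*=\inf r>0$. Compositions of $n$ branches have derivative $O(e^{-cn})$. The functions $\log|h'|$ are uniformly $\alpha$-Hölder, $|(r\circ h)'|\le C$, and $\sum_he^{c\|r\circ h\|_\infty}\|h'\|_\infty<\infty$. The invariant density of $\mathcal T$ is $\alpha$-Hölder and bounded away from zero.

2. There are a Lipschitz curve $p_*:I\to\mathbb R^3$ and strong stable leaves $\Sigma_i\ni p_*(i)$ with $\varphi^{r(i)}\Sigma_i\subset\Sigma_{\mathcal Ti}$. For $p\in\Sigma_i$ and $u\ge0$ we have $|\varphi^up-\varphi^up_*(i)|\le Ce^{-cu}$. The measure $\mu$ is the suspension of the lift of the invariant measure of $\mathcal T$.

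3. The suspension semiflow $\mathcal T_u$ with roof $r$ satisfies $|\operatorname{Cov}(A,B\circ\mathcal T_u)|\le Ce^{-cu}\|A\|_{\alpha,2}\|B\|_\infty$ [30, Theorem 2.1]. Here $\|A\|_{\alpha,2}$ is the sum of the $\alpha$-Hölder norms, in the base variable, of $A$ and its first two derivatives along the semiflow.

We first decompose $\mu$ into measures on curves that share a common past.

A point of the natural extension of $\mathcal T$ is $\omega=(\omega_0,\mathbf h)$, with $\omega_0\in I$ and $\mathbf h=(h_1,h_2,\dots)$. Put $\omega_n=h_n(\omega_{n-1})$, and let $\omega^{(n)}=(\omega_n,h_{n+1},h_{n+2},\dots)$. Each $\omega$ determines a point $p(\omega)\in\Sigma_{\omega_0}$ of the attractor, with $\varphi^{-r(\omega_1)}p(\omega)=p(\omega^{(1)})$. By bounded distortion, the conditional densities $\rho_{\mathbf h}$ of $\omega_0$ given $\mathbf h$ are bounded in $C^\alpha$.

Fix $\omega_0^*\in I$, and let $\omega^*=(\omega_0^*,\mathbf h)$. Following Sinai [25], put

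$$\chi(\omega)=\sum_{n\ge1}\big(r(\omega_n)-r(\omega_n^*)\big),\qquad r^-=r(\omega_1)+\chi(\omega^{(1)})-\chi(\omega).$$

The function $\chi$ is bounded and uniformly Lipschitz in $\omega_0$. The terms involving $\omega_0$ cancel in $r^-$, so $r^-$ depends only on $\mathbf h$. With $\bar r=\mathbb E\,r(\omega_0)$,

$$\bar r\,\mu(B)=\mathbb E\int_0^{r(\omega_1)}B(\varphi^{-s}p(\omega))\,ds=\mathbb E\int_0^{r^-(\mathbf h)}B(\varphi^{-s-\chi(\omega)}p(\omega))\,ds.$$

The second equality holds because the two integrals differ by $\Xi(\omega^{(1)})-\Xi(\omega)$, where $\Xi(\omega)=\int_0^{\chi(\omega)}B(\varphi^{-s}p(\omega))\,ds$.

Thus $\mu=\int\nu_\iota\,\Lambda(d\iota)$. Here $\iota=(\mathbf h,s)$, and $\nu_\iota$ is the law of

$$y_\iota(\omega_0)=\varphi^{-s-\chi(\omega)}p(\omega),\qquad\omega_0\sim\rho_{\mathbf h}.$$

The measure $\Lambda$ is finite, and it is signed if $r^-$ takes negative values. On its support $|s|\le r(\omega_1^*)+C$, so $s$ has exponential tails under $|\Lambda|$. Write $y_\iota^*=y_\iota(\omega_0^*)$.

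**Lemma 4.** *For $v\ge0$,*

$$\int\sup_{\omega_0}|\varphi^{-v}y_\iota(\omega_0)-\varphi^{-v}y_\iota^*|\;|\Lambda|(d\iota)\le Ce^{-cv}.$$

*Proof.* Let $t_n=\sum_{j=1}^nr(\omega_j^*)$. The point $\varphi^{s-t_n}y_\iota(\omega_0)$ is obtained from $p(\omega^{(n)})\in\Sigma_{\omega_n}$ by flowing for a time $O(e^{-cn})$. Also $|\omega_n-\omega_n^*|\le Ce^{-cn}$.

Suppose $l=t_n-v-s\ge0$. Compare the two orbits with those of $p_*(\omega_n)$ and $p_*(\omega_n^*)$, using Fact 2 and Gronwall's inequality. This gives

$$|\varphi^{-v}y_\iota(\omega_0)-\varphi^{-v}y_\iota^*|\le C\big(e^{-cl}+e^{Cl-cn}\big).\tag{A.10}$$

A sequence $(h_1,\dots,h_n)$ has probability at most $C\prod\|h_j'\|_\infty$. By Fact 1, $\mathbb Ee^{ct_n}\le C^n$. Hence there is $c_0>0$ with $\mathbb P(t_{\lfloor c_0v\rfloor}\ge v)\le Ce^{-cv}$.

Fix a small $\delta>0$, and let $n$ be the first index with $t_n\ge(1+2\delta)v$. Then $n\le Cv+1$. Outside a set of exponentially small probability we have $n\ge c_0v$, $|s|\le\delta v$, and $r(\omega_j^*)\le\delta v$ for all $j\le n$. In that case $\delta v\le l\le4\delta v$, and (A.10) is exponentially small if $\delta$ is small enough. The exceptional set has exponentially small $|\Lambda|$-measure by the Cauchy–Schwarz inequality, since $r^-\in L^2$. ∎

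**Lemma 5.** *Fix $k$. Let $H$ range over products $\prod_{j\le k}A_j\circ\varphi^{s_j}$ with $s_j\ge0$ and $\|A_j\|_{C^1}\le1$. Then*

$$\int\sup_H|\nu_\iota(H\circ\varphi^u)-\mu(H)|\;|\Lambda|(d\iota)\le Ce^{-cu}.$$

*Proof.* We may assume that $u$ is large and $|s|\le u/4$. On the suspension, define $\bar H(i,v)=H(\varphi^{u/2+v}p_*(i))$. By Fact 2,

$$H(\varphi^{u/2+v}p)=\bar H(\mathcal T_v(i,0))+O(e^{-cu})\qquad(p\in\Sigma_i,\ v\ge0).$$

In particular, the mean of $\bar H$ is $\mu(H)+O(e^{-cu})$. Moreover, $H$ is uniformly Lipschitz along the flow.

Use a fixed smooth partition of unity to split $\rho_{\mathbf h}$ into pieces $\rho_j$, on each of which $\chi$ is within $r_*/8$ of a constant $\chi_j$. Let $k_\delta$ be a smooth probability density of width $\delta<r_*/8$ on $\mathbb R$, obtained by scaling a fixed one. Up to $O(\delta+e^{-cu})$, the contribution of $\rho_j$ to $\nu_\iota(H\circ\varphi^u)$ is

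$$\iint\rho_j(i)\,k_\delta\big(v-\tfrac12r_*+\chi(i,\mathbf h)-\chi_j\big)\,\bar H(\mathcal T_{u_j}(i,v))\,dv\,di,\qquad u_j=\tfrac u2-s-\chi_j-\tfrac12r_*.$$

The weight is supported in $r_*/4\le v\le3r_*/4$. Its density with respect to the invariant measure has $\|\cdot\|_{\alpha,2}$ norm $O(\delta^{-4})$. Since $u_j\ge u/5$, Fact 3 shows that the integral equals $\mu(H)\int\rho_j+O(\delta^{-4}e^{-cu})$. Sum over $j$ and take $\delta=e^{-c'u}$ with $c'$ small. ∎

We now prove Proposition 1. Since $g_0$ does not depend on $x$, both $\Pi$ and $R_u$ commute with $\partial_x$. By the Leibniz rule, we may assume that each $Y_i$ is multiplication by a smooth function, and it suffices to prove (4.2) for $r=0$.

Let $u_j\ge|u|/k$ be the largest time in the word, and expand every other $R_{u_i}$ as $P_{u_i}-\Pi$. Each resulting term is either of the form

$$\Gamma(x,y)\,(H-\Pi H)(x,\varphi^{v_0+u_j}y),$$

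or a bounded function times $\Pi$ of such an expression. Here $\Gamma$ and $H$ are products of boundedly many factors $A(x,\varphi^vy)$, with $A$ bounded in $C^1$. In $\Gamma$ we have $0\le v\le v_0$, and in $H$ we have $v\ge0$. It is therefore enough to show that

$$\big|\mathbb E\big[\psi(X)\,\Gamma(X,y_\tau)\,(H-\Pi H)(X,y_{\tau+v_0+u_j})\big]\big|\le Ce^{-cu_j}\big(\|\psi\|_{C^0}+\varepsilon\|\psi\|_{C^1}\big),\tag{A.11}$$

both for $X=x_\tau$ and for constant $X$.

Regard everything as a function of $y=y_{\tau+v_0+u_j/2}$, which has law $\mu$, and use $\mu=\int\nu_\iota\,\Lambda(d\iota)$. The quantities $X$ and $\Gamma(X,y_\tau)$ involve only the points $\varphi^{-v}y$ with $v\ge u_j/2$. By Gronwall's inequality for the slow equation,

$$|X(y)-X(y_\iota^*)|\le C\varepsilon\int_{u_j/2}^\infty e^{C\varepsilon v}\,|\varphi^{-v}y-\varphi^{-v}y_\iota^*|\,dv.$$

For small $\varepsilon$, Lemma 4 bounds the average of the right-hand side by $C\varepsilon e^{-cu_j}$, uniformly in $\tau$. Lemma 4 also controls the $y$-arguments of $\Gamma$.

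We may therefore replace $y$ by $y_\iota^*$ in $X$ and in $\Gamma$, with an error bounded by the right-hand side of (A.11). After this replacement, $X$ and $\Gamma$ are constant on each curve. The remaining integral over the curve is

$$\nu_\iota\big(H(X,\cdot)\circ\varphi^{u_j/2}\big)-\mu\big(H(X,\cdot)\big),$$

which Lemma 5 controls uniformly in $X$. This proves (A.11), and hence (4.2) and (4.3) with $q=1$. ∎
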